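\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Hk}{\mathcal{H}_k(n,m)}
\newcommand{\Dk}{\mathcal{D}_k(n,m)}
\newcommand{\Bk}{\mathcal{B}_k(n,m)}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\W}{\mathfrak{W}}

\title{A Short Proof of the Binomial Approximation\\ for Degree Sequences of Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kam\v cev, Liebenau and Wormald showed that a typical degree sequence of a random $k$-uniform hypergraph with $n$ vertices and $m$ edges has asymptotically the same probability as it has for independent binomial variables conditioned on their sum. We give a short proof of their theorem, using two switchings, Chernoff's bound and Burkholder's inequality. The proof works for $3\le k\le n^C$ with any $C<1/4$, in place of $C<1/9$, and for all $\sqrt n\le m\le\binom nk-\sqrt n$.
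\end{abstract}

\section{Introduction}

Counting graphs with prescribed degrees is an old problem. For nearly equal degrees, asymptotic answers were found by McKay and Wormald in the dense and sparse ranges~\cite{mw90,mw91}, and by Liebenau and Wormald~\cite{lw} in between. One of the main uses of these formulae is probabilistic: they turn questions about the degrees of a random graph into questions about independent binomial variables~\cite{mw97}. Kam\v cev, Liebenau and Wormald~\cite{klw} obtained such a binomial model for uniform hypergraphs, again by first proving enumeration formulae. We show that the binomial model can be reached directly, with much less work.

A \emph{$k$-graph} on $V=[n]$ is a set of $k$-subsets of $V$, its \emph{edges}. Its \emph{degree sequence} is $\dv=(d_1,\dots,d_n)$, where $d_v$ counts the edges through $v$. Put
\[
 N=\binom{n-1}{k-1},\qquad M=km,\qquad
 \Omega=\Big\{\dv\in\{0,\dots,N\}^n:\ \sum_{v\in V}d_v=M\Big\}.
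\]
As in~\cite{klw}, we write $\Hk$ for a uniformly random $k$-graph on $V$ with $m$ edges, and $\Dk$ for the distribution of its degree sequence. The model $\Bk$ consists of $n$ independent $\mathrm{Bin}(N,1/2)$ variables conditioned to have sum $M$, so that
\begin{equation}\label{eq:binom}
 \pr_{\Bk}(\dv)=\binom{nN}{M}^{-1}\prod_{v\in V}\binom N{d_v}\qquad(\dv\in\Omega).
\end{equation}
Asymptotics are for $n\to\infty$, and $k$ and $m$ may vary with $n$.

\begin{thm}\label{t:main}
Fix $0<\eps<1/20$. Let $3\le k\le n^{1/4-5\eps}$ and $\sqrt n\le m\le\binom nk-\sqrt n$. Then, uniformly in $k$ and $m$, the set
\[
 \W=\left\{\dv\in\Omega:\ \left|\frac{\pr_{\Dk}(\dv)}{\pr_{\Bk}(\dv)}-1\right|\le n^{-\eps}\right\}
\]
has probability $1-O(n^{-\omega(1)})$ in each of $\Dk$ and $\Bk$.
\end{thm}

The main theorem of Kam\v cev, Liebenau and Wormald~\cite[Theorem~1.1]{klw} gives such a set, with $o(1)$ in place of $n^{-\eps}$, when $3\le k<n^C$ for a constant $C<1/9$ and $\sqrt n<m<\frac ck\binom nk$ for some absolute constant $c>0$. It follows from the case $\eps=1/36$ of Theorem~\ref{t:main}, and one may take $c=1$.

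Theorem~\ref{t:main} determines asymptotically the number of $k$-graphs with any given degree sequence in $\W$. The further formulae in~\cite[Theorems~1.2 and~1.3]{klw} also cover atypical sequences, such as regular ones. We neither use nor reprove those formulae.

\subsection*{Existing results and methods}

Sparse $k$-graphs with given degrees were counted using switchings by Dudek, Frieze, Ruci\'nski and \v Sileikis~\cite{dfrs} in the regular case, and by Blinovsky and Greenhill~\cite{bg} more generally. Fourier methods apply at higher densities. Kuperberg, Lovett and Peled~\cite{klp} used them for regular $k$-graphs with $k$ large. Greenhill, Isaev, Makai and McKay~\cite{gimm} used them for $3\le k\le n/2$ and average degree $d$ with $nk^4\log n\ll d\le N/2$, and compared $\Dk$ with $\Bk$ in that range. Parts of the additional range in Theorem~\ref{t:main} can be obtained from the formulae in~\cite{gimm,klw}; our main contribution is the proof.

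The closest work is~\cite{klw} itself, which builds on~\cite{lw}. It estimates the ratio of the probabilities of two \emph{adjacent} sequences, which differ by moving one unit of degree, and multiplies these estimates along a path to a nearly constant sequence. Errors accumulate along the path, so each ratio is needed to high precision. That precision comes from recursions linking the ratios to the probabilities of edges and two-edge paths. In the dense range, the recursions are solved by verifying an approximate fixed point of a contraction, with a separate second-order calculation for $k=3$.

\subsection*{Our method}

We keep from~\cite{lw,klw} the idea of comparing adjacent sequences by switchings, but we do not multiply along paths. The space $\Bk$ is generated by a random $M$-element set. A function of this set is concentrated as soon as exchanging one element typically changes it by much less than $M^{-1/2}$. We apply this to the $p$th root of the likelihood ratio $\pr_{\Dk}/\pr_{\Bk}$, measured in $L^p$.

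This choice has two benefits. The $p$th moment of the change becomes an expectation over $\Hk$, so we need no edge probabilities conditional on the degrees. Also, the exchange is symmetric, so a lower bound on each ratio is enough. One switching provides this bound in the sparse range, and another in the dense range. Chernoff's bound controls the error in both.

Several of these ideas have precedents. Kontoyiannis, Harremo\"es and Johnson~\cite{khj} bounded the Hellinger distance to a Poisson distribution by applying a Poincar\'e inequality to the square root of a likelihood ratio, and they wrote ratios of neighbouring probabilities as conditional expectations; see also Stein~\cite{stein} for the study of such ratios by auxiliary randomisation. Our Lemma~\ref{l:compare} is an $L^p$ analogue of their inequality for random subsets. The switching in Lemma~\ref{l:switch}(a) is a variant of the classical two-edge switching~\cite{mckay}. The one in Lemma~\ref{l:switch}(b) is the degree switching of~\cite{lw,klw}. For graphs, Isaev, Makai, McKay, Pra\l at, Tan and Zhukovskii~\cite[Section~2.3]{canon} count it separately for each number of common neighbours, as we do, to show that balanced degree sequences have the most realisations.

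\subsection*{Structure of the paper}

Section~\ref{s:prelim} reduces the problem to adjacent sequences, and Section~\ref{s:switch} gives the two switchings. Their errors are estimated in Sections~\ref{s:sparse} and~\ref{s:dense}. The latter section closes with the proof of Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

From now on the hypotheses of Theorem~\ref{t:main} are in force and $n$ is large. We use the following abbreviations.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Symbol & Definition\\
\hline
$H$ & the random $k$-graph $\Hk$\\
$P,\ Q$ & $\pr_{\Dk}$ and $\pr_{\Bk}$, respectively\\
$L$ & the likelihood ratio $P/Q$ on $\Omega$\\
$d$ & the average degree $M/n$\\
$\mu$ & the density $m/\binom nk=d/N$\\
$\alpha$ & $(k-1)/(n-1)$, which is at most $k/n$\\
$\lambda$ & $\log M$\\
$\eta$ & $n^{-2\eps}M^{-1/2}$\\
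\hline
\end{tabular}
\end{center}

Replacing $m$ by $\binom nk-m$ and every $d_v$ by $N-d_v$ preserves both $P$ and $Q$. We may therefore assume that $\mu\le1/2$. Note that $M\ge\sqrt n$, and that $N\ge\binom{n-1}2$ because $3\le k\le n/2$.

We write $x_+=\max\{x,0\}$ and $\|X\|_p=(\ex|X|^p)^{1/p}$. Adding an element $v$ to a set $K$, or removing it, is written $K+v$ or $K-v$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(M^{-s})$ for every fixed $s$. Implicit constants depend only on $\eps$ and on the fixed exponents $p$ and $s$.

\subsection{Concentration results}

We quote two classical inequalities. The first is Chernoff's bound~\cite[Theorems~2.1 and~2.8]{jlr}: if $X$ is a sum of independent indicators and $\ex X=\nu$, then
\begin{equation}\label{eq:chernoff}
 \pr(|X-\nu|\ge t)\le2\exp\Big(-\frac{t^2}{2\nu+2t/3}\Big)\qquad(t>0).
\end{equation}
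The second is Burkholder's inequality~\cite[Theorem~3.2]{burk}: for every $p\ge2$ there is a constant $C_p$ such that any martingale differences $X_1,\dots,X_M$ satisfy
\begin{equation}\label{eq:burk}
 \Big\|\sum_iX_i\Big\|_p\le C_p\Big\|\sum_iX_i^2\Big\|_{p/2}^{1/2}\le C_p\sqrt M\,\max_i\|X_i\|_p.
\end{equation}
The last step here is the triangle inequality in $L^{p/2}$.

Let $H_\mu$ be the random $k$-graph that contains each $k$-set independently with probability~$\mu$.

\begin{lemma}\label{l:chernoff}
Let $X$ be a function of $k$-graphs such that $X(H_\mu)$ is a sum of independent indicators, and let $\nu=\ex X(H_\mu)$. Then w.v.h.p.\ $|X(H)-\nu|\le\lambda\sqrt\nu+\lambda^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:chernoff}, the inequality fails for $H_\mu$ with probability at most $2e^{-3\lambda^2/8}$. We obtain $H$ by conditioning $H_\mu$ on having $m$ edges. The number of edges of $H_\mu$ has mean and mode $m$ and variance at most $m$. By Chebyshev's inequality, the conditioning therefore increases probabilities by a factor $O(\sqrt m)$.
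\end{proof}

The next lemma is a standard martingale estimate. The use of transpositions in its proof goes back to Maurey~\cite{maurey}.

\begin{lemma}\label{l:subset}
Let $S$ be a uniformly random $M$-subset of a finite set $U$ with $|U|>M$. Form $S'$ by exchanging a uniformly random element of $S$ for a uniformly random element of $U\setminus S$. Then for every real function $g$ and every $p\ge2$,
\[
 \|g(S)-\ex g(S)\|_p\le C_p\sqrt M\,\|g(S)-g(S')\|_p.
\]
\end{lemma}

\begin{proof}
List the elements of $S$ in a uniformly random order $s_1,\dots,s_M$. Let $\cF_i$ be generated by $s_1,\dots,s_i$, and put $X_i=\ex[g(S)\mid\cF_i]-\ex[g(S)\mid\cF_{i-1}]$.

Fix $i$. Given the list, choose $t$ uniformly from $U\setminus\{s_1,\dots,s_{i-1}\}$, and let $T$ be the image of $S$ when $s_i$ and $t$ are interchanged. Given $\cF_i$ and $t$, the set $T$ is a uniform $M$-set containing $s_1,\dots,s_{i-1},t$. Averaging over $t$ gives $\ex[g(T)\mid\cF_i]=\ex[g(S)\mid\cF_{i-1}]$, and so
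\[
 X_i=\ex[g(S)-g(T)\mid\cF_i].
\]
If $t\in S$ then $T=S$. Conditional on $t\notin S$, the pair $(S,T)$ is distributed as $(S,S')$. Thus $\|X_i\|_p\le\|g(S)-g(S')\|_p$ by Jensen's inequality, and~\eqref{eq:burk} completes the proof.
\end{proof}

\subsection{Reduction to adjacent sequences}

For $\dv\in\Omega$ and distinct $a,b\in V$, let $\dv^{ab}$ be obtained by decreasing $d_a$ by one and increasing $d_b$ by one. Define
\[
 \delta_{ab}(\dv)=\Big(1-\frac{L(\dv^{ab})}{L(\dv)}\Big)_+
 \qquad\text{if $P(\dv)>0$ and $\dv^{ab}\in\Omega$},
\]
and $\delta_{ab}(\dv)=0$ otherwise. We regard $\delta_{ab}$ as a random variable by evaluating it at the degree sequence of $H$. By symmetry, its distribution does not depend on $a$ and $b$.

\begin{lemma}\label{l:compare}
For every $p\ge2$,
\[
 \sum_{\dv\in\Omega}\big|P(\dv)^{1/p}-Q(\dv)^{1/p}\big|^p\le2n^2\big(2C_p\sqrt M\big)^p\,\ex\,\delta_{12}^p.
\]
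\end{lemma}

\begin{proof}
Take $S$ and $S'$ as in Lemma~\ref{l:subset}, with $U=V\times[N]$. Let $\dv(S)$ record the number of elements of $S$ in each row $\{v\}\times[N]$. By~\eqref{eq:binom}, it has distribution $Q$. Put $g=g(S)=L(\dv(S))^{1/p}$, so that the sum to be bounded is $\|g-1\|_p^p$. Since $g\ge0$ and $\|g\|_p=1$, the triangle inequality gives $|1-\ex g|\le\|g-\ex g\|_p$. Hence
\begin{equation}\label{eq:g}
 \|g-1\|_p\le2\|g-\ex g\|_p\le2C_p\sqrt M\,\|g(S)-g(S')\|_p.
\end{equation}

Suppose that $g(S)>g(S')$, and write $\dv=\dv(S)$. Then $P(\dv)>0$, and $\dv(S')=\dv^{ab}$ for some $a\ne b$. As $r^{1/p}\ge r$ for $0\le r\le1$,
\[
 \big(g(S)-g(S')\big)^p=L(\dv)\bigg(1-\Big(\frac{L(\dv^{ab})}{L(\dv)}\Big)^{1/p}\bigg)^p\le L(\dv)\,\delta_{ab}(\dv)^p.
\]
The pairs $(S,S')$ and $(S',S)$ have the same distribution, and $QL=P$. Therefore
\[
 \ex|g(S)-g(S')|^p=2\,\ex\big(g(S)-g(S')\big)_+^p
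 \le2\sum_{\dv\in\Omega}P(\dv)\sum_{a\ne b}\delta_{ab}(\dv)^p\le2n^2\,\ex\,\delta_{12}^p.
\]
Now substitute this into~\eqref{eq:g}.
\end{proof}

\section{Switching relations}\label{s:switch}

Fix distinct vertices $a$ and $b$. For a $k$-graph with degree sequence $\dv$, put
\[
 x=d_a\qquad\text{and}\qquad y=d_b+1.
\]
Let $\Delta$ be its maximum degree, and let $\Lambda$ be the largest number of edges through a pair of vertices. Let $Z$ be the number of edges containing both $a$ and $b$, plus the number of $(k-1)$-sets $K\subseteq V\setminus\{a,b\}$ for which both $K+a$ and $K+b$ are edges. Note that $Z\le x$ and $Z\le y-1$. In probabilistic statements these quantities refer to $H$, and $\ex_\dv$ denotes expectation given that $H$ has degree sequence $\dv$.

\begin{lemma}\label{l:switch}
If $P(\dv)>0$ and $\dv^{ab}\in\Omega$, then
\[
 \textup{(a)}\quad\frac{P(\dv^{ab})}{P(\dv)}\ge\frac xy\,\ex_\dv\Big[1-\frac{2\Delta(k+\Lambda)}M\Big],
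 \qquad\qquad
 \textup{(b)}\quad\frac{P(\dv^{ab})}{P(\dv)}\ge\ex_\dv\Big[\frac{x-Z}{y-Z}\Big].
\]
\end{lemma}

\begin{proof}
Let $\Num(\dv)$ count the $k$-graphs with degree sequence $\dv$. The ratio to be bounded is $\Num(\dv^{ab})/\Num(\dv)$.

(a) In a $k$-graph $G$ with degree sequence $\dv$, choose an edge $e\ni a$, an edge $f$ and a vertex $v\in f$. There are $x$ choices for $e$ and $M$ for $(f,v)$. Call the choice \emph{valid} if $v\notin e$, $b\notin f$, and neither of
\[
 e'=e-a+v,\qquad f'=f-v+b
\]
is an edge of $G$. For a valid choice we have $v\in f\setminus e$ and $v\in e'\setminus f'$, so $e\ne f$ and $e'\ne f'$. Replacing $e,f$ by $e',f'$ then gives a $k$-graph $G'$ with degree sequence $\dv^{ab}$.

Given $e$, at most $2k\Delta$ pairs $(f,v)$ have $v\in e$ or $b\in f$. To count the other invalid pairs, note that any $(k-1)$-set lies in at most $\Lambda$ edges, since $k\ge3$. If $e'\in G$, there are at most $\Lambda$ choices for $v$ and then at most $\Delta$ for $f$. If $f'\in G$, there are at most $\Delta$ choices for $f'\ni b$ and then at most $\Lambda$ for $f\supseteq f'-b$, and these determine $v$. So $G$ has at least $x(M-2\Delta(k+\Lambda))$ valid choices.

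Conversely, $G$ and the choice can be recovered from $G'$, its edge $f'\ni b$, and the pair $(e',v)$ with $v\in e'\in G'$. Each $G'$ thus arises at most $yM$ times. Summing over $G$ proves~(a).

(b) In a $k$-graph with degree sequence $\dv$, exactly $x-Z$ sets $K\subseteq V\setminus\{a,b\}$ are such that $K+a$ is an edge and $K+b$ is not. Replacing $K+a$ by $K+b$ changes the degree sequence to $\dv^{ab}$ and preserves $Z$. In a $k$-graph with degree sequence $\dv^{ab}$, there are likewise exactly $y-Z$ ways to reverse this operation. If $\Num_z$ counts only the $k$-graphs with $Z=z$, it follows that
\[
 (y-z)\,\Num_z(\dv^{ab})=(x-z)\,\Num_z(\dv).
\]
Divide by $y-z$ and sum over $0\le z<y$. This range includes every $z$ with $\Num_z(\dv)>0$, so (b) follows.
\end{proof}

We compare these bounds with the corresponding ratio for $Q$, which by~\eqref{eq:binom} is
\begin{equation}\label{eq:Qratio}
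 \frac{Q(\dv^{ab})}{Q(\dv)}=\frac{x(N'-y)}{y(N'-x)},\qquad\text{where }N'=N+1.
\end{equation}
The resulting errors are the random variables
\[
 \xi_1=\frac{2\Delta(k+\Lambda)}M+\frac\Delta N
 \qquad\text{and}\qquad
 \xi_2=\frac{(x-y)(xy/N'-Z)}{x(y-Z)(1-y/N')}.
\]
The denominator of $\xi_2$ is positive when $\dv^{ab}\in\Omega$. When $\dv^{ab}\notin\Omega$ we set $\xi_2=0$.

\begin{cor}\label{c:moment}
Let $i\in\{1,2\}$. If $\xi_i\le\eta$ w.v.h.p., then $\ex\,\delta_{ab}^p=O(\eta^p)$ for every fixed $p\ge2$.
\end{cor}

\begin{proof}
Suppose that $P(\dv)>0$ and $\dv^{ab}\in\Omega$. By~\eqref{eq:Qratio} and Lemma~\ref{l:switch}(a),
\[
 \frac{L(\dv^{ab})}{L(\dv)}\ge\frac{P(\dv^{ab})}{P(\dv)}\cdot\frac yx\Big(1-\frac x{N'}\Big)\ge1-\ex_\dv\,\xi_1.
\]
Next, expanding the products shows that
\begin{equation}\label{eq:identity}
 \frac{x-Z}{y-Z}\cdot\frac{y(N'-x)}{x(N'-y)}=1-\xi_2,
\end{equation}
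so Lemma~\ref{l:switch}(b) gives $L(\dv^{ab})/L(\dv)\ge1-\ex_\dv\,\xi_2$. Hence $\delta_{ab}(\dv)\le\ex_\dv[(\xi_i)_+]$ for both values of $i$. This also holds, trivially, when $\dv^{ab}\notin\Omega$.

We always have $\xi_2\le1$ by~\eqref{eq:identity}. Also $\xi_1\le3+2m/k\le M$, since $\Delta,\Lambda\le m$ and $\Delta\le N$. Jensen's inequality now gives
\[
 \ex\,\delta_{ab}^p\le\ex\big[(\xi_i)_+^p\big]\le\eta^p+M^p\,\pr(\xi_i>\eta)=O(\eta^p),
\]
where the last step uses $\eta\ge1/M$.
\end{proof}

\section{Sparse hypergraphs}\label{s:sparse}

For small average degree, crude bounds on $\Delta$ and $\Lambda$ suffice.

\begin{lemma}\label{l:sparse}
If $d\le n^{1/2+5\eps}$, then $\xi_1\le\eta$ w.v.h.p.
\end{lemma}

\begin{proof}
Here $M=nd\le n^{7/4}\le N$ and $\lambda=O(\log n)$. In $H_\mu$, the degree of a vertex is binomial with mean $d$, and the number of edges through a pair is binomial with mean $\alpha d\le kd/n\le1$. Apply Lemma~\ref{l:chernoff} to each of these at most $n^2\le M^4$ variables. By the union bound, w.v.h.p.\ $\Delta=O(d+\lambda^2)$ and $\Lambda=O(\lambda^2)$. In that case
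\[
 \sqrt M\,\xi_1=O\Big(\frac{\lambda^4k(d+1)}{\sqrt M}\Big)
 =O\bigg(\lambda^4\Big(k\sqrt{\frac dn}+\sqrt{\frac km}\,\Big)\bigg)
 =O\big(n^{-5\eps/2}\log^4n\big),
\]
by the bounds on $k$, $d$ and $m$. This is at most $n^{-2\eps}$ for large $n$.
\end{proof}

\section{Dense hypergraphs}\label{s:dense}

For larger average degree, we use that both factors in the numerator of $\xi_2$ are small compared with $d$.

\begin{lemma}\label{l:dense}
If $d\ge n^{1/2+5\eps}$, then $\xi_2\le\eta$ w.v.h.p.
\end{lemma}

\begin{proof}
We have $\lambda\le3\log d$ because $n\le d^2$, and $\lambda\le k\log n$ because $M\le n^k$. In particular,
\[
 \theta:=\frac{\lambda^2}d+\frac{k+\lambda}n=o(1).
\]
Note also that $\sqrt{\mu d}=d/\sqrt N=O(d/n)$. By Lemma~\ref{l:chernoff}, w.v.h.p.
\begin{equation}\label{eq:xy}
 x,y=d+O(\lambda\sqrt d),\qquad\text{and hence}\qquad
 \frac{xy}{N'}=\mu d+O(\lambda\mu\sqrt d)=\mu d+O(\theta d).
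\end{equation}

In $H_\mu$, the variable $Z$ is a sum of indicators that depend on disjoint sets of potential edges, and so are independent. Its mean there is
\[
 \nu=\binom{n-2}{k-2}\mu+\binom{n-2}{k-1}\mu^2=\alpha d+(1-\alpha)\mu d=\mu d+O(\theta d).
\]
Moreover,
\[
 \lambda\sqrt\nu\le\lambda\sqrt{\alpha d}+\lambda\sqrt{\mu d}\le\lambda^2+\alpha d+O(\lambda d/n)=O(\theta d).
\]
So Lemma~\ref{l:chernoff} shows that w.v.h.p.
\begin{equation}\label{eq:Z}
 Z=\mu d+O(\theta d).
\end{equation}

Suppose that~\eqref{eq:xy} and~\eqref{eq:Z} hold. The numerator of $\xi_2$ is then $O(\lambda\theta d^{3/2})$. Since $\mu\le1/2$, the denominator is asymptotic to $(1-\mu)^2d^2\ge d^2/4$. Using $M=nd$, we obtain
\[
 \sqrt M\,|\xi_2|=O(\lambda\theta\sqrt n)
 =O\Big(\frac{\sqrt n\log^3d}d+\frac{k^2\log^2n}{\sqrt n}\Big)
 =O\big(n^{-5\eps}\log^3n\big).
\]
This is at most $n^{-2\eps}$ for large $n$.
\end{proof}

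\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $p\ge2$. Whatever the value of $d$, one of Lemmas~\ref{l:sparse} and~\ref{l:dense} applies, so Corollary~\ref{c:moment} gives $\ex\,\delta_{12}^p=O(\eta^p)$. Since $\eta\sqrt M=n^{-2\eps}$, Lemma~\ref{l:compare} yields
\begin{equation}\label{eq:final}
 \sum_{\dv\in\Omega}\big|P(\dv)^{1/p}-Q(\dv)^{1/p}\big|^p=O\big(n^{2-2p\eps}\big).
\end{equation}
Let $\dv\in\Omega\setminus\W$, and let $r$ be the smaller of $P(\dv)$ and $Q(\dv)$ divided by the larger. Then $r\le1-n^{-\eps}/2$, and so $1-r^{1/p}\ge(1-r)/p\ge n^{-\eps}/(2p)$. The term of~\eqref{eq:final} indexed by $\dv$ is therefore at least $(2pn^{\eps})^{-p}\max\{P(\dv),Q(\dv)\}$. Summing over these $\dv$ gives
\[
 \max\big\{P(\Omega\setminus\W),\,Q(\Omega\setminus\W)\big\}=O\big(n^{2-p\eps}\big),
\]
uniformly in $k$ and $m$. The set $\W$ does not depend on $p$, and $p$ can be arbitrarily large. Both probabilities are thus $O(n^{-\omega(1)})$.
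\end{proof}

\end{document}
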